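\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\pd}{\partial}
\newcommand{\MM}{\mathcal M}
\newcommand{\JJ}{\mathcal J}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathfrak L}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Ergodicity and Mixing for the Boussinesq Equations with an Arbitrary Finite-Mode Random Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

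\begin{abstract}
We consider the Boussinesq equations on the two-dimensional torus, with white noise in the temperature equation whose spatial profiles are arbitrary trigonometric polynomials. We prove that the system has a unique invariant measure, exponentially mixing and with absolutely continuous finite-dimensional marginals, if and only if no nontrivial spatial symmetry of the equations fixes the noise. The criterion does not involve the physical parameters. It is met by a single Brownian motion with profile $\cos x_1+\cos x_2+\cos(x_1+x_2)$. For symmetric noise with non-collinear frequencies, the same conclusions hold in the class of symmetric fields.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the vorticity $\omega$ and the temperature $\theta$ of a randomly heated incompressible fluid on $\TT=\RR^2/(2\pi\ZZ^2)$. They solve
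\begin{equation}\label{eq:B}
\begin{aligned}
d\omega+u\cdot\nabla\omega\,dt&=(\nu_1\Delta\omega+g\,\pd_1\theta)\,dt,\qquad u=\nabla^\perp\Delta^{-1}\omega,\\
d\theta+u\cdot\nabla\theta\,dt&=\nu_2\Delta\theta\,dt+\sum_{i=1}^d\sigma_i\,dW^i .
\end{aligned}
\end{equation}
Here $\nu_1,\nu_2>0$, $g\ne0$, and $W^1,\dots,W^d$ are independent Brownian motions. The profiles $\sigma_i$ are real trigonometric polynomials of mean zero. Thus finitely many Fourier modes are forced, with an arbitrary covariance, which may have rank one.

The unforced equations are invariant under translations and under reflections in horizontal and vertical lines. These generate the maps
\begin{equation}\label{eq:gamma}
\gamma(x)=Mx+\tau,\qquad M=\operatorname{diag}(m_1,m_2),\quad m_1,m_2\in\{\pm1\},\quad\tau\in\TT,
\end{equation}
which act on the unknowns by $(\omega,\theta)\mapsto(m_1m_2\,\omega\circ\gamma,\ m_2\,\theta\circ\gamma)$. The \emph{symmetry group of the noise} is
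\[
G:=\{\gamma:\ m_2\,\sigma_i\circ\gamma=\sigma_i\text{ for }i=1,\dots,d\}.
\]
Call a measure on a Hilbert space \emph{non-degenerate} if its image under every orthogonal projection of finite rank has a Lebesgue density on the range. Our result is that symmetry is the only thing that can stop the noise from spreading.

\begin{Thm}\label{thm:intro}
The following are equivalent.
\begin{itemize}
\item[(a)] $G$ contains only the identity.
\item[(b)] For all $\nu_1,\nu_2>0$ and $g\ne0$, the system \eqref{eq:B} has exactly one invariant measure, and this measure is non-degenerate.
\item[(c)] The conclusion of (b) holds for one choice of $\nu_1,\nu_2,g$.
\end{itemize}
In this case the invariant measure is exponentially mixing, and time averages satisfy a law of large numbers and a central limit theorem.
\end{Thm}

For example, (a) holds for $d=1$ and $\sigma_1=\cos x_1+\cos x_2+\cos(x_1+x_2)$. Theorem~\ref{thm:main} below is more precise and also covers symmetric noise.

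\subsection{Background and Earlier Work}

The closest result is due to F\"oldes, Glatt-Holtz, Richards and Thomann \cite{FGRT}. They proved unique ergodicity, mixing and the two limit theorems when $\cos x_1,\sin x_1,\cos x_2,\sin x_2$ are driven by four independent Brownian motions. They also indicated an extension to independent sine--cosine pairs whose frequencies generate $\ZZ^2$. Their work builds on the theory developed for the Navier--Stokes equations in \cite{MP,HM06,HM08,HM11}.

Later papers on \eqref{eq:B} with degenerate temperature noise treat the support of the invariant measure \cite{GHM}, large deviations \cite{WHZ} and Lagrangian chaos \cite{CZ}. Convection between plates is studied in \cite{FGRW,FS}, and control through the temperature in \cite{NR,Ri}. For the Navier--Stokes equations, mixing under localized white noise is proved in \cite{LXZ}. In the opposite direction, forcing a single Fourier shell can produce several invariant measures, both for Galerkin truncations \cite{HS} and for the full Navier--Stokes equations \cite{LLS}. We know of no earlier criterion for \eqref{eq:B} that applies to every covariance on finitely many modes.

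\subsection{The Bracket Condition for Correlated Modes}

When independent sine--cosine pairs are forced, Lie brackets produce pure Fourier modes, and one can walk through the lattice by induction. For a general covariance this is not available. Each bracket is a long trigonometric polynomial, and there is no evident way to isolate one of its modes. If $d=1$, the bilinear bracket found in \cite{FGRT} even vanishes at the first step.

We study instead a space $E$ of temperature directions that is closed under this bilinear bracket and under a cubic one. We show that no symmetric analytic function other than zero is orthogonal to $E$. There are three steps.
\begin{enumerate}
\item An analysis of Newton polygons shows that $E$ has positive density among the trigonometric polynomials.
\item The space $E$ is preserved by a family of first-order operators. Their principal symbols separate almost all points of $\TT\times\RR^2$, up to the action of $G$.
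\item A trace computation combines these two facts and shows that an analytic function in the symmetric class that is orthogonal to $E$ has zero Hessian.
\end{enumerate}

Several tools are borrowed. Counting dimensions by leading exponents is the method of Newton--Okounkov bodies \cite{KK}. The limit in step 3 is a variant of the defect measures of \cite{Ge}. Extracting the top coefficient of a conjugated drift is standard in geometric control; see \cite{AS,GHM}. That a qualitative non-degeneracy condition suffices for mixing is an idea found in \cite{KNS,PZZ}. The passage from a spectral bound on the Malliavin matrix to mixing is taken from \cite{FGRT}.

\subsection{Organization of the Paper}

Section~\ref{sec:setting} states the main result and reduces it to a spectral bound. Section~\ref{sec:spectral} derives this bound from the injectivity of the Malliavin matrix. Section~\ref{sec:brackets} computes the brackets and reduces injectivity to a density theorem. Sections~\ref{sec:growth}--\ref{sec:density} carry out the three steps above, and Section~\ref{sec:end} concludes. The appendix proves spatial analyticity.

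\section{Mathematical Setting and the Main Result}\label{sec:setting}

Replacing $\theta$ by $g\theta$ and $\sigma_i$ by $g\sigma_i$, we assume that $g=1$. The phase space $H$ consists of the pairs $U=(\omega,\theta)$ of real $L^2$ functions of mean zero, with $\|U\|^2=\nu_1\nu_2\|\omega\|_{L^2}^2+\|\theta\|_{L^2}^2$. The torus has measure one. We write
\[
\{f,h\}=\pd_1f\,\pd_2h-\pd_2f\,\pd_1h,\qquad L=\Delta^{-1}\pd_1,\qquad \psi=\Delta^{-1}\omega,
\]
so that $u\cdot\nabla f=\{\psi,f\}$. The operator $L$ is skew-adjoint, and its kernel consists of the functions of $x_2$. With $e_k=e^{ik\cdot x}$, $j\times k=j_1k_2-j_2k_1$ and $\ell(k)=k_1/|k|^2$,
\begin{equation}\label{eq:fourier}
\{e_j,e_k\}=-(j\times k)e_{j+k},\qquad Le_k=-i\ell(k)e_k .
\end{equation}
The \emph{spectrum} of a function is the support of its Fourier transform. The \emph{forced frequencies} are the points in the spectra of the $\sigma_i$.

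Call $f$ a \emph{symmetric temperature} if $m_2f\circ\gamma=f$ for all $\gamma\in G$. Call it a \emph{symmetric stream function} if $m_1m_2f\circ\gamma=f$ for all $\gamma\in G$. The operator $L$ maps each class into the other. Let $H_G$ be the closed subspace of $H$ fixed by $G$. It equals $H$ only when $G$ is trivial.

We use the well-posedness theory and the moment bounds of \cite[Proposition 2.2 and Lemma A.1]{FGRT}. Their proofs require only that there be finitely many smooth profiles. For each $U_0\in H$ there is a unique solution $U(t)=U(t,U_0)$. It is continuous in $H$, continuous in every $H^m$ for $t>0$, and pathwise $C^1$ in $U_0$. For $t>0$, $\E\|U(t)\|_{H^1}^2$ is bounded on bounded sets of initial data. By uniqueness, $H_G$ is invariant.

\subsection{The Markovian Framework and the Main Result}

Let $P_t\Phi(U_0)=\E\,\Phi(U(t,U_0))$. For $\Phi\in C^1(H_G)$ and $\varsigma>0$ put
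\[
\|\Phi\|_\varsigma=\sup_{U\in H_G}e^{-\varsigma\|U\|^2}\big(|\Phi(U)|+\|\nabla\Phi(U)\|\big).
\]

\begin{Thm}\label{thm:main}
Suppose that the forced frequencies span $\RR^2$. Then $P_t$ has exactly one invariant probability measure $\mu_*$ on $H_G$, and $\mu_*$ is non-degenerate on $H_G$. There is $\varsigma_*>0$ such that, for $\varsigma\in(0,\varsigma_*)$, $\|\Phi\|_\varsigma<\infty$ and $U_0\in H_G$:
\begin{itemize}
\item[(i)] $|P_t\Phi(U_0)-\int\Phi\,d\mu_*|\le Ce^{-\lambda t+\varsigma\|U_0\|^2}\|\Phi\|_\varsigma$, where $C,\lambda>0$ do not depend on $t,\Phi,U_0$;
\item[(ii)] $T^{-1}\int_0^T\Phi(U(t))\,dt\to\int\Phi\,d\mu_*$ in probability as $T\to\infty$;
\item[(iii)] $T^{-1/2}\int_0^T\big(\Phi(U(t))-\int\Phi\,d\mu_*\big)dt$ converges in law to a centered Gaussian, possibly of variance zero.
\end{itemize}
\end{Thm}

\begin{Rmk}\label{rmk:ex}
\mbox{}
\begin{itemize}
\item[(i)] Take $d=1$ and $\sigma_1=\alpha_1\cos x_1+\alpha_2\cos x_2+\alpha_3\cos(x_1+x_2)$ with nonzero $\alpha_i$. A symmetry must preserve the spectrum, so $M=\pm I$. If $M=I$, then $\tau=0$. If $M=-I$, the first two terms force $\tau=(\pi,\pi)$, and then the third term changes sign. So $G$ is trivial.
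\item[(ii)] No smaller spectrum works for $d=1$. A sum of two waves with independent frequencies is odd about some point, so it has a symmetry with $M=-I$.
\item[(iii)] On the four modes of \cite{FGRT}, two Brownian motions suffice: $G$ is trivial for $\sigma_1=\cos x_1+\cos x_2$ and $\sigma_2=\sin x_1+\sin x_2$. For independent sine--cosine pairs, $G$ is trivial exactly when the frequencies generate $\ZZ^2$.
\item[(iv)] If the forced frequencies are collinear, then $G$ contains a one-parameter group of translations. The nonlinear terms then vanish on $H_G$, and the dynamics there is a stable Ornstein--Uhlenbeck process.
\item[(v)] Two questions remain open. When $G$ is nontrivial, we do not decide whether there are further invariant measures outside $H_G$; the results of \cite{HS,LLS} suggest that there can be. We also do not treat profiles with infinite spectrum.
\end{itemize}
\end{Rmk}

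Until Section~\ref{sec:end} we assume that the forced frequencies span $\RR^2$. Then $G$ contains finitely many translations, so $G$ is finite.

\subsection{Reduction to a Spectral Bound}

Fix $U_0\in H_G$, and let $\JJ_{s,t}$ be the solution operator of the linearization of \eqref{eq:B} along $U$. It commutes with the unitary action of $G$, so $\JJ_{s,t}$ and $\JJ_{s,t}^*$ preserve $H_G$. Write $\hat a=(0,a)$ for a temperature direction. The Malliavin matrix is the operator on $H_G$ given by
\begin{equation}\label{eq:M}
\langle\MM_{s,t}\phi,\phi\rangle=\sum_{i=1}^d\int_s^t\langle\JJ_{r,t}^*\phi,\hat\sigma_i\rangle^2\,dr .
\end{equation}
Let $P_N$ be the projection onto the frequencies $|k|\le N$, and let
\[
\mathcal S_{\delta,N}=\{\phi\in H_G:\ \|\phi\|=1,\ \|P_N\phi\|^2\ge\delta\}.
\]

\begin{Prop}[{\cite[Sections 3 and 7]{FGRT}}]\label{prop:FGRT}
Suppose that for all $N\ge1$, $\delta\in(0,1]$ and $\eta>0$ there is a function $r$, with $r(\epsilon)\to0$ as $\epsilon\to0$, such that
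\begin{equation}\label{eq:cone}
\Prb\Big(\inf_{\phi\in\mathcal S_{\delta,N}}\langle\MM_{0,1}\phi,\phi\rangle<\epsilon\Big)\le r(\epsilon)\,e^{\eta\|U_0\|^2}\qquad\text{for all }U_0\in H_G .
\end{equation}
Then there is exactly one invariant probability measure on $H_G$, and (i)--(iii) of Theorem~\ref{thm:main} hold.
\end{Prop}

In \cite{FGRT} this implication is written on $H$ and for sine--cosine pairs. The form of the noise plays no role in it, as we now recall. The proof verifies the hypotheses of the abstract theorems of \cite{HM08,KW} from three ingredients.
\begin{itemize}
\item Moment bounds for $U$ and its first two derivatives in $U_0$. These are energy estimates, valid for any finite set of smooth profiles.
\item The gradient bound \cite[Proposition 2.6]{FGRT}. Its proof uses a control built from $(\MM_{n,n+1}+\beta)^{-1}$ on alternate unit intervals. The only lower bound on $\MM$ that enters is \eqref{eq:cone}, and no rate for $r$ is needed.
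\item Accessibility of small balls around $0$. This holds because unforced solutions decay and $W$ stays small with positive probability.
\end{itemize}
Every operator used there preserves $H_G$, so the argument applies on $H_G$ without change. It remains to prove \eqref{eq:cone} and non-degeneracy.

\section{Spectral Bounds for the Malliavin Matrix}\label{sec:spectral}

The central result of the paper is the following.

\begin{Thm}\label{thm:inj}
For every $U_0\in H_G$ and $T>0$, the operator $\MM_{0,T}$ is almost surely injective on $H_G$.
\end{Thm}

We postpone its proof and first derive the spectral bound by compactness, in the spirit of \cite{PZZ}.

\begin{Prop}\label{prop:cone}
The bound \eqref{eq:cone} holds.
\end{Prop}

\begin{proof}
Let $X(U_0)$ be the infimum of $\langle\MM_{0,1/2}\phi,\phi\rangle$ over $\mathcal S_{\delta,N}$. If $X(U_0)=0$, a weak limit $\phi$ of a minimizing sequence satisfies $\|P_N\phi\|^2\ge\delta$ and $\MM_{0,1/2}\phi=0$. So $X(U_0)>0$ almost surely, by Theorem~\ref{thm:inj}.

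For a fixed noise path, $\MM_{0,1/2}$ is norm-continuous in $U_0$, and hence $X$ is continuous. By Fatou's lemma, $p_\epsilon(U_0):=\Prb(X(U_0)\le\epsilon)$ is upper semicontinuous. It decreases to $0$ as $\epsilon\downarrow0$. By Dini's theorem, the convergence is uniform on every compact set $K\subset H_G$.

Since $\MM_{0,1}\ge\MM_{1/2,1}$, the Markov property bounds the left side of \eqref{eq:cone} by
\[
\sup_Kp_\epsilon+\Prb(U(1/2)\notin K).
\]
Take $K$ to be a large closed ball of $H^1\cap H_G$. We see that the left side of \eqref{eq:cone} tends to $0$ uniformly on bounded sets of $U_0$. As it is at most $1$, its product with $e^{-\eta\|U_0\|^2}$ tends to $0$ uniformly on $H_G$.
\end{proof}

\section{Lie Bracket Computations}\label{sec:brackets}

\subsection{Admissible Directions}

We use the coordinates $(\psi,\theta)$ on smooth pairs of mean zero. The drift is
\[
F(\psi,\theta)=\big(\nu_1\Delta\psi-B(\psi)+L\theta,\ \nu_2\Delta\theta-\{\psi,\theta\}\big),\qquad B(\psi)=\Delta^{-1}\{\psi,\Delta\psi\}.
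\]
Let $[X,Y]=DY\,X-DX\,Y$. Let $\LL$ be the span of the fields obtained from the $\hat\sigma_i$ by repeated brackets with $F,\hat\sigma_1,\dots,\hat\sigma_d$. By the Jacobi identity, $\LL$ is itself closed under brackets. For trigonometric polynomials $a,b$ of mean zero, define
\begin{align}
a*b&=\{La,b\}+\{a,Lb\},\label{eq:star}\\
\CC(a)&=\{\alpha,\{\alpha,a\}\}+\{a,\ 2B(\alpha)+L\{\alpha,a\}\},\qquad\alpha=La.\label{eq:C}
\end{align}
The product \eqref{eq:star} is the bracket found in \cite[Section 5]{FGRT}. It is antisymmetric, so $a*a=0$.

Let $E$ be the smallest real vector space that contains the $\sigma_i$ and is closed under $*$ and $\CC$. It consists of trigonometric polynomials of mean zero. Both operations commute with the action \eqref{eq:gamma} on temperatures, so the elements of $E$ are symmetric temperatures.

\begin{Lem}\label{lem:brackets}
Let $a\in E$ and $\alpha=La$. Then $\LL$ contains $\hat a$, a field with first component $\alpha$, and a field with first component $2B(\alpha)+L\{\alpha,a\}$.
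\end{Lem}

\begin{proof}
If $\hat a,\hat b\in\LL$, then $\LL$ contains
\[
Y_a:=[\hat a,F]=(\alpha,\ \nu_2\Delta a-\{\psi,a\})\qquad\text{and}\qquad[Y_a,Y_b]=(0,-a*b).
\]
The flow of $Y_a$ is
\[
S_s(\psi,\theta)=\Big(\psi+s\alpha,\ \theta+s(\nu_2\Delta a-\{\psi,a\})-\tfrac{s^2}2\{\alpha,a\}\Big),
\]
and $(DS_s)^{-1}(\psi',\theta')=(\psi',\theta'+s\{\psi',a\})$. The pulled-back drift
\[
(DS_s)^{-1}F\circ S_s=\sum_n\frac{s^n}{n!}\ad_{Y_a}^nF
\]
is a polynomial in $s$. Its first component has degree at most two, with $s^2$ coefficient $-B(\alpha)-\frac12L\{\alpha,a\}$. The $s^3$ coefficient of its second component is therefore
\[
\tfrac12\{\alpha,\{\alpha,a\}\}-\{B(\alpha)+\tfrac12L\{\alpha,a\},a\}=\tfrac12\CC(a).
\]
Thus $\ad_{Y_a}^3F=(0,3\CC(a))$. Hence $\{a:\hat a\in\LL\}$ contains $E$. The other two fields are $Y_a$ and $-\ad_{Y_a}^2F$.
\end{proof}

The next two statements are proved in Sections~\ref{sec:growth} and \ref{sec:density}. Let $E_n$ be the space of elements of $E$ with spectrum in $\{|k|\le n\}$. Say that $x\in\TT$ is \emph{$N$-regular} if every real polynomial of degree at most $N$ is the Taylor polynomial of order $N$ at $x$ of some element of $LE$.

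\begin{Prop}\label{prop:growth}
We have $\liminf_{n\to\infty}n^{-2}\dim E_n>0$. For each $N$, the $N$-regular points form an open dense set.
\end{Prop}

\begin{Thm}\label{thm:density}
Let $q$ be a real-analytic symmetric temperature of mean zero. If $\int qa=0$ for all $a\in E$, then $q=0$.
\end{Thm}

\subsection{Proof of Theorem \ref{thm:inj}}

We work on the event of full probability on which $U$ has the regularity stated in Section~\ref{sec:setting} and the quadratic covariation of $W$ along dyadic partitions is $\delta_{ij}t$. Suppose that $\MM_{0,T}\phi=0$ with $\phi\in H_G$. Let $\phi_t=\JJ_{t,T}^*\phi$, and write its action on a vector $(\psi',\theta')$ as $\int p\psi'+\int q\theta'$. For $0<t<T$, $p(t)$ is a symmetric stream function and $q(t)$ is a symmetric temperature. Both have mean zero, and both are real-analytic by Lemma~\ref{lem:analytic}.

\emph{Step 1. We have $\langle\phi_t,X(U(t))\rangle=0$ for all $X\in\LL$ and $0<t<T$.} This is the qualitative form of the Wiener polynomial argument of \cite{MP,HM11}. The claim holds for $X=\hat\sigma_i$ by \eqref{eq:M}. Suppose that it holds for a polynomial field $X$. The process $\bar U=U-\sum\hat\sigma_iW^i$ is $C^1$ on $(0,T)$, with $\bar U'=F(U)$. Let $X_\mu$ be the derivative of $X$ of multi-index $\mu$ in the directions $\hat\sigma_1,\dots,\hat\sigma_d$, divided by $\mu!$. Then
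\[
0=\langle\phi_t,X(U)\rangle=\sum_\mu A_\mu(t)W(t)^\mu,\qquad A_\mu=\langle\phi_t,X_\mu(\bar U)\rangle\in C^1(0,T).
\]
The quadratic variation of this sum is $\int\sum_i\langle\phi_t,[\hat\sigma_i,X](U)\rangle^2dt$. So the claim holds for $[\hat\sigma_i,X]$, and by iteration for every $X_\mu$. Taylor's formula about $U$ then gives $A_\mu\equiv0$. Differentiating $A_\mu$ in time, we get
\[
\langle\phi_t,\ DX_\mu(\bar U)F(U)-DF(U)X_\mu(\bar U)\rangle=0 .
\]
Multiply by $W^\mu$ and sum over $\mu$. This proves the claim for $[F,X]$.

\emph{Step 2. Conclusion.} Fix $t\in(0,T)$ and apply Step 1 to the three fields of Lemma~\ref{lem:brackets}. The first gives $q\perp E$, so $q=0$ by Theorem~\ref{thm:density}. The second gives $Lp\perp E$, so $Lp=0$ and $p$ depends only on $x_2$. The third gives $\int pB(\alpha)=0$ for all $\alpha\in LE$. With $\zeta(x_2)=\Delta^{-1}p$, this reads
\[
0=\int\zeta\{\alpha,\Delta\alpha\}=-\int\zeta'\,\pd_1\alpha\,\Delta\alpha=\int p\,\pd_1\alpha\,\pd_2\alpha .
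\]
Polarize this identity. For each $\alpha\in LE$, the function
\[
w=\pd_2(p\,\pd_1\alpha)+\pd_1(p\,\pd_2\alpha)=2p\,\pd_1\pd_2\alpha+p'\,\pd_1\alpha
\]
is orthogonal to $LE$. It is an analytic symmetric stream function, so $Lw=0$ by Theorem~\ref{thm:density}. Since $w$ has mean zero in $x_1$, we get $w=0$. At a $2$-regular point we can choose $\alpha$ with $\pd_1\alpha=0$ and $\pd_1\pd_2\alpha=1$. So $p$ vanishes on a dense set.

Thus $\phi_t=0$ on $(0,T)$, and letting $t\uparrow T$ gives $\phi=0$. \qed

\section{Growth of the Space of Brackets}\label{sec:growth}

This section proves Proposition~\ref{prop:growth}. We extend $\CC$ to complex trigonometric polynomials by the formula \eqref{eq:C}. Note that $\CC(e_j)=0$.

\subsection{The Interaction of Two Waves}

\begin{Lem}\label{lem:c}
Let $j\times k\ne0$. The coefficient of $\epsilon$ in $\CC(e_j+\epsilon e_k)$ is $-(j\times k)^2c(j,k)e_{2j+k}$, where
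\begin{equation}\label{eq:c}
c(j,k)=\ell(j)\big(\ell(j)-\ell(k)\big)+\frac{2\big(\ell(j)k_1-\ell(k)j_1\big)+(j_1+k_1)\big(\ell(j)-\ell(k)\big)}{|j+k|^2}.
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] If $j_1=0$, then $c(j,k)\ne0$.
\item[(b)] If $j_1,k_1>0$ and $c(j,k)=c(k,j)=0$, then $k=(j_1,-j_2)$.
\item[(c)] If $j_1\ne0$, put $t=k_1/j_1$, $\kappa=|k|^2/|j|^2$ and $s=|j+k|^2/|j|^2$. Then $c(j,k)=0$ if and only if
\[
f(t):=t^2+(s+3-3\kappa)t-\kappa(s+1)=0 .
\]
\end{itemize}
\end{Lem}

\begin{proof}
Let $D=j\times k$ and $a=e_j+\epsilon e_k$. By \eqref{eq:fourier},
\[
\{\alpha,a\}=i\epsilon D\big(\ell(j)-\ell(k)\big)e_{j+k},\qquad B(\alpha)=\epsilon D\,\frac{\ell(j)k_1-\ell(k)j_1}{|j+k|^2}\,e_{j+k}.
\]
Substituting in \eqref{eq:C} gives \eqref{eq:c}.

If $j_1=0$, then $k_1\ne0$ and $c(j,k)=-k_1\ell(k)/|j+k|^2$. This proves (a).

The fraction in \eqref{eq:c} is antisymmetric in $j,k$, so $c(j,k)+c(k,j)=(\ell(j)-\ell(k))^2$. In case (b) we get $\ell(j)=\ell(k)$, and then $c(j,k)=2\ell(j)(k_1-j_1)/|j+k|^2$. Hence $k_1=j_1$ and $|k|=|j|$.

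For (c), substitute $\ell(k)=\ell(j)t/\kappa$ to get $\kappa s\,c(j,k)=-\ell(j)^2f(t)$.
\end{proof}

On the half-plane $\{p_1>0\}$ put $\Lambda(p)=p_1^3/|p|^8$. Along any line that meets this half-plane and misses the origin, $\Lambda$ has exactly one critical point, which is its maximum. This is clear for a vertical line. On any other line, use $r=p_1$ as the parameter and write $|p|^2=A_2r^2+A_1r+A_0$ with $A_0,A_2>0$. The derivative of $\Lambda$ then has the sign of $3A_0-A_1r-5A_2r^2$, which has one positive root.

\begin{Lem}\label{lem:over}
If $j\times k\ne0$, $j_1,k_1>0$ and $c(j,k)=0$, then $(k-j)\cdot\nabla\Lambda(k)<0$.
\end{Lem}

\begin{proof}
Use the notation of Lemma~\ref{lem:c}(c), and put $w=8\,j\cdot k/|j|^2-5\kappa$. Then
\[
(k-j)\cdot\nabla\log\Lambda(k)=\frac w\kappa-\frac3t,\qquad s=1+\frac{w+9\kappa}4,\qquad4-w-\kappa=\frac{4|j-k|^2}{|j|^2}>0 .
\]
Suppose that the conclusion fails. Then $w>0$ and $t\ge t_0:=3\kappa/w$. The function $f$ is convex, with $f(0)<0=f(t)$, so $f(t_0)\le0$. On the other hand,
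\[
\frac{4w^2}\kappa f(t_0)=48w-5w^2-w^3-9\kappa(w^2+w-4).
\]
If $w^2+w-4\le0$, then $w<2$ and the right side is positive. If $w^2+w-4>0$, then $\kappa<4-w$ shows that the right side is strictly larger than
\[
48w-5w^2-w^3-9(4-w)(w^2+w-4)=8(w-3)^2(w+2)\ge0 .
\]
Both cases contradict $f(t_0)\le0$.
\end{proof}

\subsection{Edges of the Newton Polygon}

Let $a$ be a real trigonometric polynomial of mean zero whose spectrum spans $\RR^2$. The convex hull of its spectrum is a centrally symmetric polygon with the origin in its interior. For an edge $e$ of this polygon, let $a_e$ be the part of $a$ with spectrum on $e$.

\begin{Lem}\label{lem:edge}
There is an edge $e$ with $\CC(a_e)\ne0$.
\end{Lem}

\begin{proof}
Suppose that $\CC(a_e)=0$ for every edge. Let $j$ be an endpoint of $e$, and let $k$ be the point of the spectrum on $e$ next to $j$. The only way to write $2j+k$ as a sum of three points of the spectrum on $e$ is $j+j+k$. Hence $c(j,k)=0$.

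\emph{Step 1. The polygon is a rectangle.} By Lemma~\ref{lem:c}(a), no vertex lies on the axis $p_1=0$. So exactly two edges cross this axis, and every other edge lies in $\{p_1>0\}$ or is the negative of such an edge.

Let $e\subset\{p_1>0\}$ have endpoints $j,j'$, with neighbors $k,k'$ in the spectrum on $e$. Order the line through $e$ so that $j<j'$, and let $p_*$ be the maximum point of $\Lambda$ on it. Lemma~\ref{lem:over}, applied at both ends, gives $k'<p_*<k$. Thus the spectrum has no point in the interior of $e$, so $k=j'$ and $k'=j$. By Lemma~\ref{lem:c}(b), $e$ is vertical and symmetric about the horizontal axis.

The polygon has at least four edges, and at most one vertical edge in $\{p_1>0\}$. It is therefore a rectangle, with vertices $(\pm A,\pm A')$ for some positive integers $A,A'$.

\emph{Step 2. The top edge.} Let $j=(A,A')$, $k=(tA,A')$ with $-1\le t<1$, and $y=(A'/A)^2$. In Lemma~\ref{lem:c}(c) we have $\kappa=(t^2+y)/(1+y)$ and $s=((1+t)^2+4y)/(1+y)$. Expanding gives $(1+y)^2f(t)=-(1-t)Q(t)$, where
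\[
Q(t)=(5+t)y^2+2(1-2t-t^2)y-t(1+t)(4+t).
\]
The polynomial $Q$ is positive on $[-1,0]$ and concave on $[0,1]$. So it has at most one root in $[-1,1)$. The neighbor of $j$ on the top edge provides such a root $t_*\in(0,1)$, and $t_*$ is rational.

Write the points of the spectrum on the top edge as $j-(b,0)$, where $b$ ranges over a set $T\subset[0,2A]$ that contains $0$ and $2A$. Suppose that a positive $b\in T$ is not a sum of two or three positive elements of $T$. Then the coefficient of $\CC(a_e)$ at $3j-(b,0)$ is a nonzero multiple of $c(j,j-(b,0))$. Hence $b=A(1-t_*)$. By induction, every element of $T$ is an integer multiple of $A(1-t_*)$. In particular $t_*=1-2/n$ for an integer $n\ge3$.

The equation $Q(t_*)=0$ is a quadratic in $y$ with rational coefficients and a rational root. So its reduced discriminant
\[
2t_*^4+14t_*^3+31t_*^2+16t_*+1=\frac4{n^4}R_n,\qquad R_n:=16n^4-64n^3+85n^2-44n+8,
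\]
is a rational square, and the integer $R_n$ is a perfect square. But for $n\ge3$,
\[
R_n-(4n^2-8n+2)^2=(5n-2)(n-2)>0,\qquad(4n^2-8n+3)^2-R_n=(3n-1)(n-1)>0 .
\]
So $R_n$ lies strictly between two consecutive squares, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:growth}}

Take a linear combination $a$ of the $\sigma_i$ whose spectrum contains all forced frequencies, and let $e$ be the edge given by Lemma~\ref{lem:edge}. Order $\ZZ^2$ lexicographically: first by the outer normal of $e$, then by one of the two directions along $e$. The \emph{leading exponent} of a trigonometric polynomial is the largest point of its spectrum.

The leading exponent $j$ of $a$ is an endpoint of $e$. The part of $\CC(a)$ on $3e$ is $\CC(a_e)\ne0$, so the leading exponent $m$ of $\CC(a)$ lies on $3e$. We have $m\ne3j$ because $\CC(e_j)=0$. Hence $j\times m\ne0$.

We choose the direction along $e$ as follows. If the spectrum of $\CC(a_e)$ has a point with $p_1\ge0$, choose it so that $p_1$ is nondecreasing. Then $3j_1\ge m_1\ge0$. Otherwise choose it so that $p_1$ is nonincreasing, and then $3j_1\le m_1<0$. In either case $j_1m_1\ge0$, and $j_1,m_1$ are not both zero.

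By \eqref{eq:fourier},
\[
e_p*e_{p'}=i\,(p\times p')\big(\ell(p)+\ell(p')\big)e_{p+p'} .
\]
This coefficient is nonzero for $(p,p')=(j,m)$. It is also nonzero when $p=rj+sm$ with $r,s\ge1$ and $p'\in\{j,m\}$. Starting from $a*\CC(a)$ and multiplying repeatedly by $a$ and $\CC(a)$, we obtain for all $r,s\ge1$ an element
\[
a_{r,s}\in E_{C(r+s)}\quad\text{with leading exponent } rj+sm .
\]
These elements are linearly independent, which proves the first assertion.

The first coordinate of $rj+sm$ is nonzero, so $La_{r,s}$ has the same leading exponent. Form the square matrix $(\pd^\mu La_{r,s})$ with $|\mu|\le N$ and $r+s\le N+2$. Its determinant is a trigonometric polynomial. The coefficient at the sum of the exponents $rj+sm$ is a nonzero multiple of $\det\big((rj+sm)^\mu\big)$. The latter is nonzero, because this triangular grid is unisolvent for polynomials of degree at most $N$. So the determinant is nonzero on a dense set, and all points of that set are $N$-regular. Regularity is clearly an open condition. \qed

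\section{Separation of Points up to Symmetry}\label{sec:separation}

Let $\hh$ be the Lie algebra generated by $LE$ under $\{\cdot,\cdot\}$. Its elements are symmetric stream functions and trigonometric polynomials of mean zero. On $Z=\TT\times\RR^2$ define
\[
h_\psi(x,\xi)=\nabla\psi(x)\times\xi .
\]
The group $G$ acts on $Z$ by $(x,\xi)\mapsto(\gamma x,M\xi)$. For $\psi\in\hh$, the function $h_\psi$ is $G$-invariant.

\begin{Prop}\label{prop:sep}
There are nonzero $\psi_1,\dots,\psi_N\in\hh$ and a $G$-invariant Borel null set $\mathcal N\subset Z$ such that $h=(h_{\psi_1},\dots,h_{\psi_N})$ satisfies
\[
h^{-1}(h(z))=Gz\qquad\text{for all }z\notin\mathcal N .
\]
\end{Prop}

\begin{proof}
View $Z$ as a real algebraic set. By Hilbert's basis theorem, we can choose the $\psi_i$ so that $h(z)=h(z')$ implies $h_\psi(z)=h_\psi(z')$ for all $\psi\in\hh$. The set
\[
\Sigma=\{(z,z'):\ h(z)=h(z'),\ z'\notin Gz\}
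\]
is semialgebraic. Let $\mathcal N$ be its projection to the first factor, and suppose that $\mathcal N$ is not null. By cell decomposition into Nash manifolds \cite[Chapter 2]{BCR}, there is then a real-analytic map $\Gamma$ on a nonempty open set with $(z,\Gamma z)\in\Sigma$. We shall show that $\Gamma z\in Gz$, which is a contradiction. We shrink the domain of $\Gamma$ freely.

\emph{Step 1. $\Gamma$ comes from a local map of the torus.} In the variable $w=(\xi_2,-\xi_1)$ we have $h_\psi=d\psi(x)w$. Writing $\Gamma(x,w)=(X,V)$, we get
\begin{equation}\label{eq:corr}
d\psi(x)w=d\psi(X)V\qquad\text{for all }\psi\in\hh .
\end{equation}
We may assume that $x$ is $3$-regular and $w\ne0$; then $V\ne0$. The differentials of the $h_\psi$ span the cotangent space at $(x,w)$. Indeed, if $d^2\psi(x)(x',w)+d\psi(x)w'=0$ for all $\psi$, then regularity gives $x'=w'=0$. Since $h_\psi\circ\Gamma=h_\psi$, the map $\Gamma$ is a local diffeomorphism. So we may also assume that $X$ is $3$-regular.

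Differentiate \eqref{eq:corr} twice along a straight line in $w$. The left side gives $0$. The right side gives $d^3\psi(X)(\dot X,\dot X,V)$ plus terms with at most two derivatives of $\psi$. Regularity at $X$ forces $\dot X=0$. Thus $X=\gamma(x)$ for an analytic diffeomorphism $\gamma$ defined on a small rectangle $O$. By \eqref{eq:corr}, $V$ is linear in $w$. Write $V=D\gamma(x)A(x)w$, so that
\[
d\psi=d(\psi\circ\gamma)\,A\qquad\text{on }O .
\]
The left side is a closed form, and the $2$-jet of $f=\psi\circ\gamma$ at a given point is arbitrary. The second-order terms in the closedness condition are
\[
A_{12}\,\pd_1^2f+(A_{22}-A_{11})\,\pd_1\pd_2f-A_{21}\,\pd_2^2f .
\]
So $A=\varkappa(x)I$. The first-order terms then show that $\varkappa$ is constant. Hence
\begin{equation}\label{eq:local}
\psi=\varkappa\,\psi\circ\gamma+\text{const}\quad\text{on }O\quad\text{for all }\psi\in\hh,\qquad\varkappa\ne0 .
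\end{equation}

\emph{Step 2. $\gamma$ is affine.} Fix $b\in E$, put $\beta=Lb$, and write $\beta_{ij}=\pd_i\pd_j\beta$. By regularity we can choose $b$, and shrink $O$, so that $\beta_{11}$ and $3\beta_{22}-\beta_{11}$ do not vanish on $O\cup\gamma(O)$. For $a\in E$ put
\[
\psi=La,\qquad\chi=L(b*a)-\{\beta,\psi\}.
\]
Both functions lie in $\hh$. Using $\pd_1a=\Delta\psi$ and $\pd_1b=\Delta\beta$, we compute
\[
\Delta\chi=\{\pd_1\beta,a\}+\{b,\pd_1\psi\}-2\sum_i\{\pd_i\beta,\pd_i\psi\}=\beta_{11}\pd_2a+\mathcal R\psi,
\]
where
\[
\mathcal R\psi=-\beta_{12}\Delta\psi+\{b,\pd_1\psi\}-2\sum_i\{\pd_i\beta,\pd_i\psi\}.
\]
To eliminate $a$, divide by $\beta_{11}$ and apply $\pd_1$. On $O\cup\gamma(O)$ this gives
\begin{equation}\label{eq:PQ}
\mathcal P\chi=\mathcal Q\psi,\qquad\mathcal P=\pd_1\beta_{11}^{-1}\Delta,\qquad\mathcal Q=\pd_2\Delta+\pd_1\beta_{11}^{-1}\mathcal R .
\end{equation}
Both operators have order three and annihilate constants. Let $\sym$ denote the principal symbol, obtained by substituting $\xi$ for $\pd$. Then
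\[
s(x,\xi):=\frac{\sym\mathcal Q}{\sym\mathcal P}=\beta_{11}\frac{\xi_2}{\xi_1}+\frac{\sym\mathcal R}{|\xi|^2}.
\]
The real quadratic form $\sym\mathcal R$ has $\xi_1\xi_2$ coefficient
\[
\pd_1b-2\beta_{11}+2\beta_{22}=3\beta_{22}-\beta_{11}\ne0,
\]
so it is not a multiple of $|\xi|^2$. Therefore $s(x,\cdot)$ has exactly three poles on the complex projective line: $\xi_1=0$ and $\xi_1=\pm i\xi_2$.

Let $\mathcal P^\gamma,\mathcal Q^\gamma$ be the pullbacks of $\mathcal P,\mathcal Q$ by $\gamma$. By \eqref{eq:local} and \eqref{eq:PQ}, we also have $\mathcal P^\gamma\chi=\mathcal Q^\gamma\psi$ on $O$. Consider the differential operators whose coefficients are quotients of analytic functions on $O$. They form a Noetherian domain, and hence an Ore domain \cite[Chapters 1 and 2]{MR}. So there are nonzero operators $\mathcal S,\mathcal S'$ with $\mathcal S\mathcal P=\mathcal S'\mathcal P^\gamma$.

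It follows that $\mathcal S\mathcal Q-\mathcal S'\mathcal Q^\gamma$ annihilates every $\psi\in LE$. By Proposition~\ref{prop:growth}, it is the zero operator. Principal symbols are multiplicative, so
\[
s(x,\xi)=s\big(\gamma(x),D\gamma(x)^{-T}\xi\big).
\]
The real matrix $D\gamma^{-T}$ therefore permutes the three poles. It preserves the only real one, $\xi_1=0$, and it preserves $|\xi|^2$ up to a factor. Hence $D\gamma(x)=\lambda(x)M$, with $\lambda>0$ and $M$ as in \eqref{eq:gamma}. Now the first component of $\gamma$ depends only on $x_1$, and the second only on $x_2$. So $\lambda$ is constant, and $\gamma(x)=\lambda Mx+\tau$.

\emph{Step 3. $\gamma$ belongs to $G$.} By analyticity, \eqref{eq:local} holds on all of $\RR^2$. Comparing the largest frequencies on the two sides gives $\lambda=1$. Comparing means shows that the additive constant is $0$. By regularity there are $\psi,\psi'\in\hh$ with $\{\psi,\psi'\}\ne0$, and
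\[
\varkappa\,\{\psi,\psi'\}\circ\gamma=\{\psi,\psi'\}=\varkappa^2m_1m_2\,\{\psi,\psi'\}\circ\gamma .
\]
Thus $\varkappa=m_1m_2$.

For $a\in E$ put $a^\gamma=m_2\,a\circ\gamma$ and $a^\flat=a-a^\gamma$. Then $La^\gamma=m_1m_2(La)\circ\gamma=La$, so $a^\flat$ depends only on $x_2$. Since $(a*b)^\gamma=a^\gamma*b^\gamma$, for all $a,b\in E$ we have
\[
(a*b)^\flat=\{La,b^\flat\}+\{a^\flat,Lb\}=(b^\flat)'\,\pd_1La-(a^\flat)'\,\pd_1Lb .
\]
The left side is independent of $x_1$, and the right side has mean zero in $x_1$. So both sides vanish.

Suppose that $a^\flat\ne0$ for some $a$. Pick a $2$-regular point at which $(a^\flat)'\ne0$. By the last identity and its $x_1$-derivative, the vector $(\pd_1Lb,\pd_1^2Lb)$ at this point is a multiple of the fixed vector $(\pd_1La,\pd_1^2La)$, for every $b\in E$. This contradicts regularity. So $a^\gamma=a$ for all $a\in E$, and in particular $\gamma\in G$.

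Finally, $V=m_1m_2Mw$ says that $\Gamma(x,\xi)=(\gamma x,M\xi)$. Thus $\Gamma z\in Gz$, as required.
\end{proof}

\section{Density of the Space of Brackets}\label{sec:density}

We now prove Theorem~\ref{thm:density}. The operators below are built from derivatives, multiplications by smooth functions, and $L$. They are classical pseudodifferential operators. If $A$ is such an operator, of order at most $r$, then
\begin{equation}\label{eq:symbol}
e_{-k}\,Ae_k=A_r(x,k)+O(|k|^{r-1})\qquad(k\ne0).
\end{equation}
Here $A_r$ is the principal symbol, homogeneous of degree $r$ in $k$, and principal symbols are multiplicative; see \cite[Chapter 4]{RT}. Let $\Pi_n$ be the orthogonal projection of $L^2(\TT;\mathbb C)$ onto the complex span of $E_n$.

\subsection{A Limiting Density in Phase Space}

\begin{Lem}\label{lem:rho}
There are a nonzero, compactly supported, $G$-invariant function $\rho\in L^2(Z)$ and a sequence $n\to\infty$ along which
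\[
n^{-r-2}\Tr(A\Pi_n)\to\int_ZA_r\,\rho\,dx\,d\xi
\]
for every $r\ge0$ and every $A$ as above of order at most $r$.
\end{Lem}

\begin{proof}
Let $\rho_n(x,k)$ be the complex conjugate of $e_{-k}\Pi_ne_k$. It vanishes for $|k|>n$, and
\[
\Tr(A\Pi_n)=\sum_k\int(e_{-k}Ae_k)\,\rho_n(x,k)\,dx,\qquad\sum_k\int|\rho_n(x,k)|^2dx=\dim E_n\le Cn^2 .
\]
Since $\Pi_n$ commutes with the action of $G$, we have $\rho_n(\gamma x,Mk)=\rho_n(x,k)$.

Let $k_n(\xi)$ be the lattice point nearest to $n\xi$. The functions $\rho_n(x,k_n(\xi))$ are $G$-invariant, supported in $\{|\xi|\le2\}$, and bounded in $L^2(Z)$. Let $\rho$ be a weak limit along a subsequence. By \eqref{eq:symbol}, the functions $n^{-r}e_{-k}Ae_k$, evaluated at $k=k_n(\xi)$, converge boundedly and almost everywhere to $A_r$ on $\{|\xi|\le2\}$. This gives the stated limit. For $A=I$ it reads $\int\rho=\lim n^{-2}\dim E_n$, which is positive by Proposition~\ref{prop:growth}.
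\end{proof}

\subsection{Proof of Theorem \ref{thm:density}}

For $b\in E$, the operator $a\mapsto b*a$ preserves $E$. It equals $\{Lb,\cdot\}$ plus an operator of order zero. Taking commutators and linear combinations, we obtain for each $\psi\in\hh$ an operator $D_\psi$ of order one that preserves $E$ and has principal symbol $ih_\psi$.

Next, integration by parts gives
\[
\int q\,(a*b)=\int b\,T_qa,\qquad T_qa:=\{q,La\}-L\{q,a\}.
\]
By \eqref{eq:fourier},
\[
T_qe_k=i\sum_p\hat q(p)\,(p\times k)\big(\ell(k)-\ell(k+p)\big)e_{k+p},
\]
where $\hat q(p)$ are the Fourier coefficients of $q$. So $T_q$ has order $-1$. Its principal symbol is $it_q$, where $t_q=\sum_i\pd_i\ell(\xi)\,(\nabla\pd_iq\times\xi)$. With $q_{ij}=\pd_i\pd_jq$, this is
\begin{equation}\label{eq:tq}
|\xi|^4\,t_q(x,\xi)=q_{12}\,\xi_1^3+(2q_{22}-q_{11})\,\xi_1^2\xi_2-3q_{12}\,\xi_1\xi_2^2+q_{11}\,\xi_2^3 .
\end{equation}
Since $q$ is a symmetric temperature, $t_q$ is $G$-invariant.

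By hypothesis, $\int b\,T_qa=0$ for all $a,b\in E$. Let $\psi_1,\dots,\psi_N$ be as in Proposition~\ref{prop:sep}, and let $A$ be any product of the operators $D_{\psi_i}$, possibly empty. Computing the trace in an orthonormal basis of $E_n$ gives
\[
\Tr(T_qD_{\psi_1}A\,\Pi_n)=0 .
\]
By Lemma~\ref{lem:rho}, it follows that
\[
\int_Z\Theta\cdot f(h)\,dx\,d\xi=0\quad\text{for every polynomial }f,\qquad\Theta:=t_q\,h_{\psi_1}\,\rho .
\]
The function $\Theta$ is integrable, compactly supported and $G$-invariant. By the Weierstrass approximation theorem, the image under $h$ of the complex measure $\Theta\,dx\,d\xi$ is zero.

The finite group $G$ acts freely off a null set. Choose a Borel set $Z_0\subset Z\setminus\mathcal N$ that consists of points with trivial stabilizer and meets almost every orbit exactly once. The map $h$ is injective on $Z_0$. So for every Borel set $S\subset Z_0$, the image $h(S)$ is Borel, by the Lusin--Souslin theorem. Moreover $h^{-1}(h(S))=GS$. Hence $|G|\int_S\Theta=0$, and therefore $\Theta=0$ almost everywhere.

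Now $h_{\psi_1}\ne0$ almost everywhere, and $\rho\ne0$ on a set of positive measure. So the analytic function \eqref{eq:tq} vanishes on a set of positive measure, and hence identically. Its coefficients give $q_{11}=q_{12}=q_{22}=0$. Since $q$ is periodic and has mean zero, $q=0$. \qed

\section{Mixing and Non-Degeneracy of the Invariant Measure}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:FGRT} and \ref{prop:cone} give existence, uniqueness and (i)--(iii).

Let $\Pi$ be an orthogonal projection of finite rank in $H_G$, and let $U_0\in H_G$. The random vector $\Pi U(1,U_0)$ lies in the Malliavin space $\mathbb D^{1,2}$, and its Malliavin matrix is $\Pi\MM_{0,1}\Pi$; see \cite[Section 3.1]{FGRT}. By Theorem~\ref{thm:inj}, this matrix is almost surely invertible on the range of $\Pi$. The Bouleau--Hirsch criterion \cite[Theorem 2.1.2]{Nu} states that a vector in $\mathbb D^{1,2}$ with almost surely invertible Malliavin matrix has an absolutely continuous law. Integrating over $U_0$ with respect to $\mu_*$, and using invariance, we conclude that $\mu_*$ is non-degenerate.
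\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
If $G$ is trivial, then the forced frequencies span $\RR^2$ by Remark~\ref{rmk:ex}(iv), and $H_G=H$. Theorem~\ref{thm:main} then gives (b) and the last assertion. Clearly (b) implies (c).

If $G$ is nontrivial, then $H_G$ is a proper closed invariant subspace. The Krylov--Bogoliubov procedure, started at $0$, gives an invariant measure carried by $H_G$. Its projection onto a line orthogonal to $H_G$ is a point mass. So (c) fails for every choice of the parameters.
\end{proof}

\appendix
\section{Spatial Analyticity}

The following is a pathwise version of the Gevrey estimate of Foias and Temam \cite{FT}.

\begin{Lem}\label{lem:analytic}
Almost surely, for every $\phi\in H$ and $0<t<T$, both $U(t)$ and $\JJ_{t,T}^*\phi$ are real-analytic in $x$.
\end{Lem}

\begin{proof}
The norms $|f|_r=\sum_ke^{r|k|}|\hat f(k)|$ are submultiplicative. For $0<s\le1$ they satisfy
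\[
|e^{s\nu_i\Delta}f|_{r+s}\le C|f|_r,\qquad|e^{s\nu_i\Delta}\nabla f|_{r+s}\le Cs^{-1/2}|f|_r .
\]
On a compact interval $I\subset(0,T]$, the solution $U$ is bounded in $H^2$, and hence in $|\cdot|_0$. In the equation for $\bar U=U-\sum\hat\sigma_iW^i$, the transport and buoyancy terms are divergences of polynomials in $u,\omega,\theta$, and $|u|_r\le C|\omega|_r$. So the mild equation started at $t_0\in I$ can be solved by contraction in the norm $\sup_{0\le s\le s_0}|\bar U(t_0+s)|_s$, with $s_0>0$ independent of $t_0$. By uniqueness, on each compact subinterval of $(0,T)$ the functions $U$ and $\nabla U$ are bounded in $|\cdot|_r$ for some $r>0$.

Write the action of $\JJ_{t,T}^*\phi$ on a vector $(\omega',\theta')$ as $\int\zeta\omega'+\int q\theta'$. Then
\[
-\pd_t\zeta=\nu_1\Delta\zeta+\{\psi,\zeta\}-\Delta^{-1}\big(\{\omega,\zeta\}+\{\theta,q\}\big),\qquad-\pd_tq=\nu_2\Delta q+\{\psi,q\}-\pd_1\zeta .
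\]
This linear system has smooth coefficients, so its solution is smooth for $0<t<T$. Since $\{f,\zeta\}=\nabla\cdot(\zeta\,\nabla^\perp f)$, its lower-order terms lose at most one derivative in the norms $|\cdot|_r$. The same contraction, run backward from a time slightly larger than $t$, shows that $\zeta(t)$ and $q(t)$ have a finite norm $|\cdot|_r$ for some $r>0$.
\end{proof}

\end{document}
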